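\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\F}{\mathcal F}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tP}{\tilde P}
\newcommand{\hQ}{\hat Q}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}

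\begin{document}

\title{\bf\normalsize SHARP DIMENSION-FREE SEPARATION CONDITIONS FOR MAXIMUM LIKELIHOOD CLUSTERING OF NON-GAUSSIAN POPULATIONS BY GAUSSIAN MIXTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A Gaussian mixture with unrestricted covariance matrices is fitted by maximum likelihood to a mixture of $K$ arbitrary log-concave clusters in $\R^p$ with proportions $\xi_k$. It is shown that the clusters are recovered once an affine invariant divergence between their first two moments exceeds a universal multiple of $\xi_{\max}/\xi_{\min}+\log^2K$. The condition does not involve $p$, it allows clusters that differ only in their covariance matrices, and both of its terms are necessary. The guarantee holds for samples of size $p^2K^2/\xi_{\min}$, up to logarithmic factors. An eigenratio constraint can reduce the required distance between the means from $\exp(c\log^2K)$ to the optimal order $\log K$. A modification of the mixture weights in the likelihood removes the term $\xi_{\max}/\xi_{\min}$ and also recovers $K$, given a lower bound on the proportions.
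\end{abstract}

\section{Introduction}\label{sec:intro}

The standard method of model-based clustering fits a Gaussian mixture by maximum likelihood (ML) and assigns each observation to its most probable component \citep{br93}. Hardly any user believes that the clusters are Gaussian. If they are not, the likelihood can be increased by spending several components on one cluster and covering several other clusters with a single component. The method is useful only if such a trade does not pay, and one would like to know when this is the case.

Consistency theory does not settle the matter. In the tradition of \citet{pollard81}, it shows that the constrained ML estimator (MLE) converges to its population version under a general distribution $P$ \citep{ggmm15,ch17}, but it does not describe that limit. \citet{ch23} extended this theory to elliptical components and took a first step towards a description. They fix the dimension, the proportions and the shapes of $K$ nonparametric clusters, and let the distances between the clusters tend to infinity. The population version of the MLE then eventually identifies the clusters. Their argument does not tell how much separation is needed. Among the problems that they leave open are the behavior of the functional in more general configurations, and guarantees for a fixed sample size.

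Quantitative results exist for other procedures. Spectral and related algorithms cluster log-concave or bounded covariance mixtures whose means are far apart \citep{am05,dklp23}. Affine invariant conditions on the means appear in \cite{bv08,ddw21}; the latter paper analyses the MLE for a common covariance matrix. Optimal error rates for Lloyd-type iterations are derived in \cite{cz21,dggt24}. Closest to our setting are the sum-of-squares algorithms of \citet{bk20}, see also \cite{ik22,bkrtv24}. They handle certain non-Gaussian clusters that differ in their means or in their covariance matrices. In \cite{bk20}, the proportions are equal, and a target accuracy $\eta$ requires a separation $\mathrm{poly}(K/\eta)^K$ and $p^{\mathrm{poly}(K/\eta)}$ observations. For two log-concave components, \citet{bx26} identify a regime in which a quadratic classifier separates them. These results do not say what the Gaussian mixture likelihood with free covariance matrices does. Regarding the choice of $K$, likelihood-based inference is known to add components when the cluster shape is wrong \citep{ccb21}. Remedies include entropy penalties \citep{bcg00} and an allowance for a given amount of misspecification \citep{lh24}.

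We determine the separation that the Gaussian likelihood needs for the class of all log-concave clusters, in all dimensions at once. It is measured by $\Delta_*$, the smallest log-determinant divergence between the first two moments of two clusters. There are three main contributions.
\begin{enumerate}[label=(\textit{\roman*})]
\item The ML functional recovers the clusters if
\[
\Delta_*\ \ge\ C\,\bigl(\xi_{\max}/\xi_{\min}+\log^2K\bigr),
\]
where $C$ is universal (Theorem~\ref{thm:pop}). For every vector of proportions for which the bracket is large, this fails if $C$ is replaced by a small constant (Theorem~\ref{thm:sharp}). In particular, equally weighted clusters with identity covariance matrix can be missed at mutual distances $\exp(\frac14\log^2K)$. Under an eigenratio constraint with a bounded constant, distances $C\log K$ are enough, and no classifier can work with a smaller order.
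\item The same conditions suffice for the constrained MLE from $n$ observations, if $n$ exceeds $p^2K^2/\xi_{\min}$ by logarithmic factors (Theorem~\ref{thm:sample}). The constant of the constraint enters the sample size only through its logarithm.
\item Let $K$ be unknown and $\xi_{\min}\ge4\pi_0$ for a known $\pi_0$. A likelihood with modified weights and a universal tuning constant returns exactly $K$ components, and recovers the clusters, if $\Delta_*\ge C\log^2(1/\pi_0)$ (Theorem~\ref{thm:unknown}).
\end{enumerate}
All of this rests on one tail bound for Gaussian likelihood ratios (Lemma~\ref{lem:tail}). It implies that $G$ Gaussian components fit a log-concave distribution better than one Gaussian by at most $C\log^2(2G)$ in expected log-likelihood, whatever the dimension. The idea of combining concentration of quadratic forms with anti-concentration is also central to \cite{bk20}. We obtain these two properties from the recent solutions of the Kannan--Lov\'asz--Simonovits (KLS) and slicing problems. Unlike \cite{ch23}, we treat only Gaussian components and exclude heavy-tailed clusters. Unlike \cite{bk20}, we make no claim about computing time.

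Section~\ref{sec:model} introduces the estimator, the clusters and the measures of separation. Section~\ref{sec:single} deals with a single cluster. Section~\ref{sec:pop} analyses the ML functional, Section~\ref{sec:sample} finite samples, and Section~\ref{sec:unknown} an unknown number of clusters. Section~\ref{sec:conclusion} lists what remains open.

\section{Gaussian mixture modeling of non-Gaussian clusters}\label{sec:model}

The data are generated by $P=\sum_{k=1}^K\xi_kQ_k$ on $\R^p$, with all $\xi_k>0$. The cluster $Q_k$ has mean $m_k$ and nonsingular covariance matrix $S_k$, and $\phi_k$ is the Gaussian density with these moments.

\subsection{Clustering and maximum likelihood estimator}

A parameter $\theta=(\pi_j,\mu_j,\Sigma_j)_{j\le G}$ consists of proportions, means and positive definite covariance matrices. Unless stated otherwise, $G=K$. With $f_j$ the density of $N(\mu_j,\Sigma_j)$, put
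\[
\psi=\sum_j\pi_jf_j,\qquad \tau_j=\frac{\pi_jf_j}{\psi},\qquad
L(\theta,P)=\int\log\psi\,dP .
\]
The cluster label $\cl(x,\theta)$ is an index that maximizes $\tau_j(x)$, with any rule for ties. For an i.i.d.\ sample of size $n$ with empirical distribution $P_n$, let $\ell_n(\theta)=L(\theta,P_n)$. The parameter that matches the clusters is $\theta^\circ=(\xi_k,m_k,S_k)_{k\le K}$.

Since $\ell_n$ is unbounded, it is maximized under a constraint with a constant $\gamma\ge1$. The eigenratio constraint (ERC) used in \cite{ggmm15,ch17,ch23} is
\begin{equation}\label{eq:erc}
\max_j\lambda_{\max}(\Sigma_j)\le\gamma\,\min_j\lambda_{\min}(\Sigma_j).
\end{equation}
It implies the affine invariant constraint of \citet{hathaway85},
\begin{equation}\label{eq:hath}
\Sigma_j\preceq\gamma\,\Sigma_l\quad\text{for all }j,l .
\end{equation}

\subsection{Cluster shapes}

\begin{assumption}\label{asm:reg}
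There is $\kappa\ge1$ such that, for each $k$ and $X\sim Q_k$, the vector $Y=S_k^{-1/2}(X-m_k)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\Var h(Y)\le\kappa\E\norm{\nabla h(Y)}^2$ for all locally Lipschitz $h$ with $\E h(Y)^2<\infty$.
\item For $1\le q\le p$, the orthogonal projection of $Y$ on any $q$-dimensional subspace has a density bounded by $\kappa^q$.
\end{enumerate}
\end{assumption}

\emph{All log-concave distributions fulfill Assumption~\ref{asm:reg} with one universal $\kappa$.} For them, (a) is the KLS theorem \citep[Theorem~1.1]{bkl26}, see also \cite{bk26}. The slicing theorem \citep{kl24} states, in its functional form, that a log-concave density on $\R^q$ with mean zero and identity covariance matrix is bounded by $C^q$. This gives (b), because marginals of log-concave distributions are log-concave. These two theorems are not used in any other way. Examples include the skew normal and uniform clusters simulated in \cite{ch23}, but not Student-$t$ clusters.

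Assumption~\ref{asm:reg} is in force throughout. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$ and may change from line to line. In a hypothesis, $C$ is sufficiently large and $c$ sufficiently small. For log-concave clusters all these constants are universal.

\subsection{Separation}

For positive definite matrices let $\delta^2(\Sigma,S)=\log\det\frac{\Sigma+S}2-\frac12\log\det(\Sigma S)$. By a theorem of \citet{sra16}, $\delta$ is a metric. For the densities $f$ of $N(\mu,\Sigma)$ and $\phi$ of $N(m,S)$, let $W(f,\phi)=\frac12(\mu-m)\T(\Sigma+S)^{-1}(\mu-m)$ and
\begin{equation}\label{eq:div}
\Delta(f,\phi)=\delta^2(\Sigma,S)+\log\{1+W(f,\phi)\},\qquad
b(f,\phi)=\tfrac12\{\delta^2(\Sigma,S)+W(f,\phi)\}.
\end{equation}
Here $b=-\log\int\sqrt{f\phi}$ is the Bhattacharyya distance. The quantity $\Delta$ is the log-determinant of the covariance matrix of $(f+\phi)/2$ minus the average of the log-determinants for $f$ and $\phi$. It is thus the cost of a merger in Gaussian hierarchical clustering \citep{br93}. It also equals $\delta^2$ evaluated at the second moment matrices of $(X,1)$ under $f$ and $\phi$, an embedding due to \citet{co90}. Hence $\sqrt\Delta$ is a metric. With $D$ the Kullback--Leibler divergence, \eqref{eq:div} and Jensen's inequality give
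\begin{equation}\label{eq:order}
\log\{1+2b(f,\phi)\}\le\Delta(f,\phi)\le2b(f,\phi)\le D(\phi\|f).
\end{equation}
All these quantities are affine invariant. For $K\ge2$ define
\[
\Delta_*=\min_{k\ne l}\Delta(\phi_k,\phi_l),\qquad B=\min_{k\ne l}b(\phi_k,\phi_l),\qquad
T(\xi)=\frac{\xi_{\max}}{\xi_{\min}}+\log^2K,
\]
and, in Euclidean terms, $d=\min_{k\ne l}\norm{m_k-m_l}$ and $s^2=\max_k\lambda_{\max}(S_k)$.

\begin{remark}
For a common covariance matrix and Mahalanobis distance $\rho$, one has $\Delta=\log(1+\rho^2/4)$ and $b=\rho^2/8$. For a common mean, $\Delta=\sum_i\log\cosh(\frac12\log\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $S^{-1}\Sigma$. So concentric clusters whose scales differ by the factor $1+t/\sqrt p$, $t\le\sqrt p$, have $\Delta$ of order $t^2$. By \eqref{eq:order}, $\Delta_*$ is large exactly when the $\phi_k$ are nearly mutually singular.
\end{remark}

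\section{Gaussian likelihood ratios within one cluster}\label{sec:single}

Fix one cluster $Q$ and standardize it, so that $Y\sim Q$ has mean zero and covariance matrix $I_p$, and $\phi$ is the standard Gaussian density. Let $V(y)=(yy\T-I_p,\,y)$. Pairs $v=(M,u)$ of a symmetric matrix and a vector carry the entrywise scalar product and the corresponding norm.

\begin{lemma}\label{lem:mom}
For $r\ge2$ and $v=(M,u)$,
\[
(\E\norm Y^r)^{1/r}\le\sqrt p+Cr,\qquad
(\E|\ip v{V(Y)}|^r)^{1/r}\le C(r\norm v+r^2\norm M_{\rm op}).
\]
Consequently $|\ip v{V(Y)}|\le C(t\norm v+t^2\norm M_{\rm op})$ with probability at least $1-e^{-t}$, for $t\ge1$.
\end{lemma}

\begin{proof}
The argument is standard. By Assumption~\ref{asm:reg}(a), $Y$ has all moments \citep{gm83}. Let $h$ be a polynomial or a Lipschitz function, with median $m$. The function $g=\operatorname{sign}(h-m)|h-m|^{r/2}$ has median zero, so
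\[
\E|h-m|^r=\E g^2\le2\Var g\le\tfrac12\kappa r^2\E\bigl[|h-m|^{r-2}\norm{\nabla h}^2\bigr].
\]
H\"older's inequality yields $(\E|h-\E h|^r)^{1/r}\le Cr(\E\norm{\nabla h}^r)^{1/r}$. Taking $h(y)=\norm{My}$ gives $(\E\norm{MY}^r)^{1/r}\le\norm M_F+Cr\norm M_{\rm op}$, which contains the first claim. Taking $h=\ip vV$, with gradient $2My+u$, gives the second. The last follows from Markov's inequality with $r=\max(2,t)$.
\end{proof}

Let $f$ be any Gaussian density. After a rotation, which preserves Assumption~\ref{asm:reg}, it is the product of the densities of $N(\nu_i,1/\alpha_i)$. Then $\log(f/\phi)(y)=\sum_ir_i(y_i)$, $D(\phi\|f)=\sum_iD_i$ and $b(f,\phi)=\sum_ib_i$, where
\begin{gather}
r_i(y)=\tfrac12\{\log\alpha_i-\alpha_i(y-\nu_i)^2+y^2\}
=-D_i+\tfrac12(1-\alpha_i)(y^2-1)+\alpha_i\nu_iy,\label{eq:ri}\\
D_i=\tfrac12(\alpha_i-1-\log\alpha_i+\alpha_i\nu_i^2),\qquad
b_i=\tfrac14\log\frac{(1+\alpha_i)^2}{4\alpha_i}+\frac{\alpha_i\nu_i^2}{4(1+\alpha_i)}\le\frac{D_i}2.\notag
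\end{gather}
Since $\alpha-1-\log\alpha\ge(\alpha-1)^2/\{2\max(1,\alpha)\}$ and $\alpha_i\le C(1+D_i)$,
\begin{equation}\label{eq:coef}
\tfrac14(1-\alpha_i)^2+\alpha_i^2\nu_i^2\le2\max(1,\alpha_i)D_i\le C(D_i+D_i^2).
\end{equation}
In particular, writing $D=D(\phi\|f)$,
\begin{equation}\label{eq:lin}
\log(f/\phi)=-D+\ip{v_f}V\quad\text{with}\quad\norm{v_f}\le C(\sqrt D+D).
\end{equation}
This is too crude for narrow $f$, for which $D$ is huge although $f$ may exceed $\phi$ on a sizeable set. The next lemma is uniform over all $f$.

\begin{lemma}\label{lem:tail}
Let $Z_f=\log(f/\phi)+b(f,\phi)$. For every Gaussian density $f$ and $t\ge0$,
\[
Q\{Z_f>t\}\le Ce^{-c\sqrt t}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $Z_f(Y)\le Ct^2$ with probability at least $1-3e^{-t}$, for $t\ge1$. Put $C_1=\log(8\pi\kappa^2)$ and $A=\exp(4C_1+8)$. Split the coordinates into $J=\{i:\alpha_i\le A\}$ and $I=\{i:\alpha_i>A\}$.

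Step (a): the coordinates in $J$. Let $D_J=\sum_JD_i$. By \eqref{eq:ri} and \eqref{eq:coef}, $\sum_Jr_i=-D_J+\ip vV$ with $\norm v^2\le2AD_J$ and $\norm M_{\rm op}\le A$. By Lemma~\ref{lem:mom}, with probability at least $1-e^{-t}$,
\[
\sum_Jr_i(Y_i)\le-D_J+Ct\sqrt{D_J}+Ct^2\le-\tfrac12D_J+Ct^2\le-\sum_Jb_i+Ct^2 .
\]

Step (b): the coordinates in $I$. Let $q=|I|\ge1$ and $U=\sum_I\{\frac12\log\alpha_i-\frac14\alpha_i(Y_i-\nu_i)^2\}$. Assumption~\ref{asm:reg}(b) gives
\[
\E e^{U/2}\le\kappa^q\prod_I\alpha_i^{1/4}(8\pi/\alpha_i)^{1/2}.
\]
Hence $U\le2t+C_1q-\frac12\sum_I\log\alpha_i$ with probability at least $1-e^{-t}$. As $\alpha_i\ge2$ and $(Y_i-\nu_i)^2\ge\frac12\nu_i^2-Y_i^2$,
\[
\sum_Ir_i(Y_i)-U=\sum_I\{\tfrac12Y_i^2-\tfrac14\alpha_i(Y_i-\nu_i)^2\}\le\sum_I(Y_i^2-\tfrac14\nu_i^2).
\]
By Lemma~\ref{lem:mom}, $\sum_IY_i^2\le2q+Ct^2$ with probability at least $1-e^{-t}$. The choice of $A$ ensures $(C_1+2)q\le\frac14\sum_I\log\alpha_i$. On both events, therefore,
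\[
\sum_Ir_i(Y_i)\le-\tfrac14\sum_I(\log\alpha_i+\nu_i^2)+Ct^2\le-\sum_Ib_i+Ct^2 .
\]
Adding the two steps completes the proof.
\end{proof}

\begin{corollary}[Gain from splitting a cluster]\label{cor:split}
For every Gaussian mixture $\psi$ with $G$ components,
\[
\int\log\psi\,dQ\le\int\log\phi\,dQ+C\log^2(2G)-\min_jb(f_j,\phi).
\]
\end{corollary}

\begin{proof}
We have $\log(\psi/\phi)\le t+\sum_j(Z_{f_j}-t)_+-\min_jb(f_j,\phi)$. Take $t=C\log^2(2G)$ and integrate.
\end{proof}

\begin{remark}
The order $\log^2G$ is attained by products of exponential distributions, as the proof of Theorem~\ref{thm:sharp}(a) shows. Unimodality and elliptical symmetry would not be enough. For $Q=\frac12N(0,I_p)+\frac12N(0,2I_p)$, two components gain at least $\frac p4\log\frac98-\log2$.
\end{remark}

To treat populations and samples together, we isolate what is needed of $Q$. Let $\F$ be a set of Gaussian densities. A distribution $\tQ$ with finite second moments is called \emph{$(\F,\eps)$-stable} for $Q$ if
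\begin{align}
\int(Z_f-t)_+\,d\tQ&\le C_0e^{-c_0\sqrt t}+\eps&&\text{for all }f\in\F,\ t\ge0,\label{eq:st1}\\
\Bigl\lVert\int hV\,d\tQ\Bigr\rVert^2&\le C_0\Bigl(1-\int h\,d\tQ\Bigr)+\eps&&\text{for all measurable }h:\R^p\to[0,1].\label{eq:st2}
\end{align}
The functions $Z_f$ and $V$ are those defined from $Q$. The constants $C_0,c_0$ depend only on $\kappa$ and are fixed so that Lemma~\ref{lem:emp} below holds and so that $Q$ itself is stable with $\eps=0$ and $\F$ the set of all Gaussian densities. The latter is possible by Lemma~\ref{lem:tail} for \eqref{eq:st1}, and by $\int V\,dQ=0$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom} for \eqref{eq:st2}.

\begin{lemma}\label{lem:part}
There are $a_0,\eps_0\in(0,1)$, depending only on $\kappa$, with the following property. Let $\tQ$ be $(\F,\eps)$-stable with $\eps\le\eps_0$, let $f\in\F$, $0\le h\le1$ and $a=\int h\,d\tQ$. Then
\begin{enumerate}[label=(\alph*)]
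\item $\int h\log(f/\phi)\,d\tQ\le a\{t-b(f,\phi)\}+C_0e^{-c_0\sqrt t}+\eps$ for all $t\ge0$;
\item $\int h\log(f/\phi)\,d\tQ\le C(1-a)+C\eps-\frac12D(\phi\|f)\,\ind\{1-a\le a_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $hZ_f\le ht+(Z_f-t)_+$. For $1-a>a_0$, part (b) follows from (a) with $t=0$. Otherwise let $z^2=C_0(1-a)+\eps$. By \eqref{eq:lin} and \eqref{eq:st2} the integral is at most $-aD+Cz(\sqrt D+D)$. This is at most $-D/2+Cz^2$ if $a_0$ and $\eps_0$ are small.
\end{proof}

\section{The ML functional under finite separation}\label{sec:pop}

In this section $K\ge2$. The first two lemmas concern a distribution
\begin{equation}\label{eq:setup}
\tP=\sum_kw_k\tQ_k,\qquad w_k>0,\qquad\tQ_k\text{ is }(\F,\eps_k)\text{-stable for }Q_k,\quad\eps_k\le\eps_0 .
\end{equation}
Write $\bar\eps=\sum_kw_k\eps_k$ and $L^0=\sum_kw_k\int\log(w_k\phi_k)\,d\tQ_k$. For $\tP=P$ we have $\bar\eps=0$ and $L(\theta^\circ,P)\ge L^0$.

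Say that $\theta$ \emph{resolves the clusters at level $R$} if for each component $j$ there is a cluster $\sigma(j)$ such that
\[
b(f_j,\phi_k)\ge R/8\quad\text{for all }k\ne\sigma(j).
\]
Every $\theta$ does so at every level $R\le\Delta_*$. Indeed, if $b(f,\phi_k)$ and $b(f,\phi_l)$ are both less than $R/8$, then \eqref{eq:order} and the triangle inequality for $\sqrt\Delta$ give $\Delta(\phi_k,\phi_l)<R$.

\begin{lemma}\label{lem:main}
In the setting \eqref{eq:setup}, let $\theta$ have $K$ components in $\F$ and resolve the clusters at a level $R\ge C\,T(w)$. Suppose that $L(\theta,\tP)\ge L^0-\zeta$, where $\zeta\ge0$ and $\zeta+K\bar\eps\le cw_{\min}$. Then the components can be numbered so that $D(\phi_k\|f_k)\le1$ and $\pi_k\ge w_k/4$ for all $k$, and
\[
\sum_k\bigl\{w_kD(\phi_k\|f_k)+(\sqrt{\pi_k}-\sqrt{w_k})^2\bigr\}\le C\bigl(e^{-c\sqrt R}+\zeta+K\bar\eps\bigr).
\]
\end{lemma}

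\begin{proof}
Define
\[
a_{kj}=\int\tau_j\,d\tQ_k,\quad w_{kj}=w_ka_{kj},\quad J_k=\sigma^{-1}(k),\quad
\eta_k=\sum_{j\notin J_k}a_{kj},\quad\eta=\sum_kw_k\eta_k .
\]
Let $z$ be the number of empty sets $J_k$. Such a cluster has $\eta_k=1$, so $\eta\ge zw_{\min}$. We start from the identity $\log\psi=\sum_j\tau_j\log(\pi_jf_j/\tau_j)$ behind the EM algorithm \citep{dlr77}. By concavity of $-x\log x$,
\begin{equation}\label{eq:em}
L(\theta,\tP)-L^0\le\sum_{k,j}w_k\int\tau_j\log\frac{f_j}{\phi_k}\,d\tQ_k+\sum_{k,j}w_{kj}\log\frac{\pi_j}{w_{kj}} .
\end{equation}

Step (a): pairs with $j\notin J_k$. Use Lemma~\ref{lem:part}(a) with $t=R/16$ in the first sum. In the second, use
\begin{equation}\label{eq:ent}
x\log(y/x)\le xt+ye^{-t}\qquad(x,y,t\ge0)
\end{equation}
with $t=R/32$. These pairs contribute at most $-\eta R/32+CKe^{-c\sqrt R}+K\bar\eps$.

Step (b): pairs with $j\in J_k$ in the second sum. From $\log u\le2(\sqrt u-1)$ we get $x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$. Since $\sum_j(\pi_j-w_{\sigma(j)j})=\eta$, the contribution is at most $\eta-H$, where $H=\sum_j(\sqrt{\pi_j}-\sqrt{w_{\sigma(j)j}})^2$.

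Step (c): pairs with $j\in J_k$ in the first sum. If $|J_k|\ge2$, Lemma~\ref{lem:part}(a) with $t=0$ bounds the contribution of cluster $k$ by $Cw_k(|J_k|-1)$. There are as many components as clusters, so $\sum_k(|J_k|-1)_+=z$. All such clusters together thus contribute at most $Cw_{\max}z\le C\eta\,w_{\max}/w_{\min}$. If $J_k=\{j\}$, Lemma~\ref{lem:part}(b) gives the bound $w_k(C\eta_k+C\eps_k-\frac12D(\phi_k\|f_j)\ind\{\eta_k\le a_0\})$.

As $R\ge Cw_{\max}/w_{\min}$, the positive multiples of $\eta$ in (b) and (c) add up to at most $\eta R/64$. As $R\ge C\log^2K$, the factor $K$ in front of $e^{-c\sqrt R}$ is absorbed by decreasing $c$. Hence
\[
\frac{\eta R}{64}+H+\frac12\sum_{k:\,J_k=\{j\},\,\eta_k\le a_0}w_kD(\phi_k\|f_j)\le C\bigl(e^{-c\sqrt R}+\zeta+K\bar\eps\bigr).
\]
We have $1/w_{\min}\le Kw_{\max}/w_{\min}\le KR$. So the hypotheses make the right side an arbitrarily small multiple of $w_{\min}$. It follows that $\eta_k\le a_0<1$ for all $k$. Then no $J_k$ is empty, and $\sigma$ is a bijection. Number the components accordingly. All claims now follow from the last display and $(\sqrt{w_k}-\sqrt{w_{kk}})^2\le w_k\eta_k$.
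\end{proof}

The ERC prevents a component from stretching cheaply over two clusters. This can raise the level far above $\Delta_*$.

\begin{lemma}\label{lem:erc}
In the setting \eqref{eq:setup}, let $\theta$ fulfill \eqref{eq:erc} and $L(\theta,\tP)\ge L^0-1$. If $d^2\ge C\gamma s^2\log K$, then $\theta$ resolves the clusters at level $cd^2/(\gamma s^2)$.
\end{lemma}

\begin{proof}
Rescale so that $s=1$, and let $\lambda=\min_j\lambda_{\min}(\Sigma_j)$. We show that $\lambda\le C$, and may assume $\lambda\ge1$. For $x=m_k+S_k^{1/2}y$ we have $\norm{x-\mu_j}^2\ge\frac12\norm{m_k-\mu_j}^2-\norm y^2$, and so
\[
\frac{f_j(x)}{\phi_k(x)}\le\lambda^{-p/2}\exp\Bigl(\norm y^2-\frac{\norm{m_k-\mu_j}^2}{4\gamma\lambda}\Bigr).
\]
By \eqref{eq:st2} with $h=1$, $\int\norm y^2d\tQ_k\le2p$. Jensen's inequality for the weights $w_k$ gives
\[
-1\le L(\theta,\tP)-L^0\le-\frac p2\log\lambda+2p+\log\max_j\sum_k\exp\Bigl(-\frac{\norm{m_k-\mu_j}^2}{4\gamma\lambda}\Bigr).
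\]
Let $r=2\sqrt{\gamma\lambda\log K}$. The means at distance more than $r$ from $\mu_j$ contribute at most $1$ to the last sum. By comparison of volumes there are at most $(1+2r/d)^p$ others. The sum is therefore at most $2(1+2r/d)^p$, and we obtain
\[
\lambda^{-1/2}+4\sqrt{\gamma\log K}/d\ge e^{-4}.
\]
Thus $\lambda\le C$. Now $\Sigma_j+S_k\preceq C\gamma I_p$, and $b(f_j,\phi_k)\ge c\norm{\mu_j-m_k}^2/\gamma$ by \eqref{eq:div}. At most one $m_k$ is at distance less than $d/2$ from $\mu_j$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $D(\phi_k\|f_k)\le1$ for all $k$, and let $q_1,\dots,q_K>0$. If $B\ge C\{\log^2K+\log(q_{\max}/q_{\min})\}$, then $\sum_{j\ne k}Q_k\{q_jf_j\ge q_kf_k\}\le e^{-c\sqrt B}$ for all $k$.
\end{lemma}

\begin{proof}
The bound $D(\phi_j\|f_j)\le1$ implies $\Sigma_j\preceq CS_j$, $(\mu_j-m_j)\T\Sigma_j^{-1}(\mu_j-m_j)\le2$ and $\delta^2(\Sigma_j,S_j)\le1$. Hence
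\[
W(\phi_j,\phi_k)\le C\{W(f_j,\phi_k)+1\},\qquad\delta^2(S_j,S_k)\le2\delta^2(\Sigma_j,S_k)+2 .
\]
So $b(f_j,\phi_k)\ge cB$ for $j\ne k$. Where $q_jf_j\ge q_kf_k$, it follows that
\[
\bigl\{\log(f_j/\phi_k)+b(f_j,\phi_k)\bigr\}+\log(\phi_k/f_k)\ge cB-\log(q_j/q_k)\ge cB/2 .
\]
Under $Q_k$, each of the two terms on the left exceeds $t$ with probability at most $Ce^{-c\sqrt t}$. For the first this is Lemma~\ref{lem:tail}, and for the second it follows from \eqref{eq:lin} and Lemma~\ref{lem:mom}. Sum over $j$ and use $B\ge C\log^2K$.
\end{proof}

\begin{theorem}[Recovery by the ML functional]\label{thm:pop}
There are $c,C>0$, depending only on $\kappa$, such that the following holds for all $p\ge1$ and $K\ge2$. Let $L(\theta,P)\ge L(\theta^\circ,P)-\zeta$ with $0\le\zeta\le c\xi_{\min}$. Assume that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R:=\Delta_*\ge C\,T(\xi)$, or
\item $\theta$ fulfills the ERC \eqref{eq:erc} and $R:=d^2/(\gamma s^2)\ge C\,T(\xi)$.
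\end{enumerate}
Then the components of $\theta$ can be numbered so that
\begin{gather}
\max_kQ_k\{x:\cl(x,\theta)\ne k\}\le e^{-c\sqrt B},\label{eq:risk}\\
\sum_k\bigl\{\xi_kD(\phi_k\|f_k)+(\sqrt{\pi_k}-\sqrt{\xi_k})^2\bigr\}\le C\bigl(e^{-c\sqrt R}+\zeta\bigr).\label{eq:par}
\end{gather}
Let $\Theta$ be a closed set of parameters that contains $\theta^\circ$ and, in case \textup{(ii)}, is subject to the ERC. Then $L(\cdot,P)$ has a maximizer in $\Theta$, and every maximizer fulfills \eqref{eq:risk} and \eqref{eq:par} with $\zeta=0$. In case \textup{(i)}, $\Theta$ may be the whole parameter space.
\end{theorem}

\begin{proof}
Take $\tP=P$. The parameter $\theta$ resolves the clusters at level $R$ in case (i), and at level $cR$ in case (ii) by Lemma~\ref{lem:erc}. Lemma~\ref{lem:main} yields \eqref{eq:par}, $D(\phi_k\|f_k)\le1$ and $\pi_k\ge\xi_k/4$. In both cases $B\ge R/8$, by \eqref{eq:div}. Also $\log(\pi_{\max}/\pi_{\min})\le\log(4KR)$. So Lemma~\ref{lem:class} applies with $q_k=\pi_k$ and gives \eqref{eq:risk}.

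The function $L(\cdot,P)$ is continuous by dominated convergence. The set of $\theta\in\Theta$ with $L(\theta,P)\ge L(\theta^\circ,P)$ is nonempty and closed. It lies in the compact set on which $\max_kD(\phi_k\|f_k)\le1$ for some numbering. Hence the maximum is attained.
\end{proof}

\begin{remark}[Comparison with the Bayes classifier]\label{rmk:bayes}
The order $\sqrt B$ in \eqref{eq:risk} cannot be improved by any classifier. Two equally weighted Laplace clusters on the line with equal variances have Bayes error $\frac12e^{-2\sqrt B}$.

For bounded $\gamma$ and bounded $\xi_{\max}/\xi_{\min}$, condition (ii) reads $d\ge Cs\log K$. This order is also optimal. Let $Q_k$ be the law of $Y+\rho e_k$ in $\R^K$, where $Y$ has independent Laplace coordinates of variance one, and take equal proportions. No true posterior probability exceeds $e^{2\sqrt2\rho}/K$. For $\rho\le\frac14\log K$, the accuracy of every classifier therefore tends to zero as $K\to\infty$.
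\end{remark}

Say that \emph{the likelihood fails} for $P$ if there is a parameter $\theta'$ with the following property: every $\theta$ with $L(\theta,P)\ge L(\theta',P)$ has $\max_kQ_k\{\cl(\cdot,\theta)\ne k\}\ge c$ under every numbering of its components. This covers every maximizer over any set that contains $\theta'$.

\begin{theorem}[Sharpness]\label{thm:sharp}
There are universal $c,C>0$ such that the following holds for every $K\ge2$ and all proportions $\xi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K\ge C$, the likelihood fails for $K$ translates of one log-concave distribution with identity covariance matrix and $d=\exp(\frac14\log^2K)$. Here $\Delta_*\ge c\log^2K$.
\item If $\xi_{\max}/\xi_{\min}\ge C$, the likelihood fails for some log-concave clusters on the line with $\Delta_*\ge c\,\xi_{\max}/\xi_{\min}$.
\end{enumerate}
Thus, whenever $T(\xi)$ is large, condition \textup{(i)} of Theorem~\ref{thm:pop} is sharp up to a universal factor.
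\end{theorem}

\begin{proof}
Write $L^1=\sum_k\xi_k\int\log\phi_k\,dQ_k$.

\medskip\noindent\textit{Proof of (a).}
Let $Y=(Y_0,\dots,Y_K)$ have independent coordinates with $Y_i+1$ standard exponential. Let $Q_k$ be the law of $Y+kde_0$. Then $\Delta_*=\log(1+d^2/4)$. Put $u=\E\max_{1\le j\le K}Y_j\ge\log K-1$, and define $\theta'$ by
\[
\pi_j=1/K,\qquad\mu_j=ue_j,\qquad\Sigma_j=\diag(K^2d^2,1,\dots,1).
\]
Each of these components covers all clusters and specializes in the tail of one coordinate. For $X=Y+kde_0$,
\[
\log\frac{f_j(X)}{\phi_k(X)}=-\log(Kd)-\frac{X_0^2}{2K^2d^2}+\frac{Y_0^2}2+uY_j-\frac{u^2}2 .
\]
Since $\psi\ge\max_jf_j/K$, we obtain for large $K$
\[
L(\theta',P)-L^1\ge\tfrac12u^2-\log(K^2d)-\tfrac12\ge\tfrac15\log^2K .
\]
Now suppose that $\theta$ misclassifies at most a fraction $c'$ of each cluster. On the set $\{\cl=j\}$ we have $\psi\le Kf_j$. Apply Lemma~\ref{lem:part}(a) to $Q_k$ with $h=\ind\{\cl=j\}$, taking $t=0$ for $j=k$ and $t=C\log^2K$ for $j\ne k$. This gives
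\[
L(\theta,P)-L^1\le\log K+C+Cc'\log^2K .
\]
For small $c'$ and large $K$ this is less than $\frac15\log^2K$.

\medskip\noindent\textit{Proof of (b).}
Let $\xi_1=\xi_{\max}$ and $\xi_2=\xi_{\min}$. For a small universal $c'$, chosen below, let
\[
Q_1=\tfrac12N(-1,1)+\tfrac12N(1,1),\qquad Q_2=N(0,\varsigma^2),\qquad Q_k=N(k\rho,1)\quad(k\ge3),
\]
where $\log(1/\varsigma)=c'\xi_1/\xi_2$ and $\rho$ is large. The density $q$ of $Q_1$ is proportional to $e^{-x^2/2}\cosh x$, which is log-concave. Assume $\xi_1/\xi_2\ge1/c'$. Then $\Delta_*=\Delta(\phi_1,\phi_2)\ge\log(1/\varsigma)-\log\sqrt2\ge c'\xi_1/(2\xi_2)$ for large $\rho$.

Replacing $Q_2$ by $Q_1$ in $P$ produces a Gaussian mixture with $K$ components. Let $\theta'$ be its parameter, and let $L(\theta,P)\ge L(\theta',P)$. By joint convexity of $D$,
\begin{equation}\label{eq:klsmall}
D(P\|\psi)\le\xi_2D(Q_2\|Q_1)\le\xi_2\{\log(1/\varsigma)+1\}\le2c'\xi_1 .
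\end{equation}
The difference $L(\theta',P)-L^1$ is bounded below independently of $\rho$. By Corollary~\ref{cor:split}, $\min_jb(f_j,\phi_k)$ is then bounded independently of $\rho$ and $\theta$. So for each $k\ge3$ some component has bounded variance, bounded inverse variance, and a mean within bounded distance of $k\rho$. For large $\rho$ these are $K-2$ distinct components, and their densities tend to zero uniformly on $I=[-5,5]$ as $\rho\to\infty$. Call the other two components $f_1,f_2$, and put $g_j=\pi_jf_j/\xi_1$. The left side of \eqref{eq:klsmall} dominates the squared $L^2$ distance between the square roots of the densities. Hence, for large $\rho$,
\[
\bigl\lVert\sqrt q-\sqrt{g_1+g_2}\bigr\rVert_{L^2(I)}\le\sqrt{2c'}+\sqrt{\xi_2/\xi_1}+o(1)\le3\sqrt{c'} .
\]
We claim that, for small enough $c'$, this forces $g_1,g_2$ to be within one percent of the two summands of $q$, uniformly on $I$. Otherwise there are counterexamples $g_{1,n}+g_{2,n}\to q$ almost everywhere on $I$. Each $g_{j,n}$ is zero or equals $e^{u_n}$ for a polynomial $u_n$ of degree at most two. Along a subsequence, either $u_n$ converges, or its coefficients are unbounded and the normalized $u_n$ converges to a nonzero polynomial. That polynomial must be nonpositive on $I$, so that $e^{u_n}\to0$ almost everywhere. Thus $q$ is on $I$ a sum of at most two exponentials of polynomials. Exponentials of polynomials that do not differ by a constant are linearly independent. So both sequences converge uniformly, to the two summands of $q$, which is a contradiction.

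For large $\rho$, one of the two components therefore receives $[-5,-0.02]$ and the other $[0.02,5]$. Each interval has $Q_1$-probability above $0.4$. Under every numbering, at least this fraction of $Q_1$ is misclassified.
\end{proof}

\begin{remark}[The role of the ERC]
For equal proportions, the clusters in part (a) fulfill condition (ii) of Theorem~\ref{thm:pop} with any fixed $\gamma$ once $K$ is large. They are recovered with the ERC and missed without it, although the unconstrained population likelihood is bounded. So the ERC does more than remove degenerate solutions.
\end{remark}

\section{Finite sample analysis}\label{sec:sample}

We first show that the empirical distribution of one cluster is stable. A \emph{quadric set} is a set on which a polynomial of degree at most two is positive, or one on which it is nonnegative.

\begin{lemma}\label{lem:emp}
Let $Q$ be standardized as in Section~\ref{sec:single}. Let $\hQ$ be the empirical distribution of i.i.d.\ $Y_1,\dots,Y_N\sim Q$, where $n\ge3$ and $p^2\log^5n\le N\le n$. With probability at least $1-Cn^{-2}$,
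\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hQ(A)\le2Q(A)+Cp^2\log n/N$ for all quadric sets $A$;
\item $\max_i\norm{Y_i}^2\le C(p+\log^2n)$;
\item for every $\Gamma\ge e$, $\hQ$ is $(\F_\Gamma,\eps)$-stable with $\eps=Cp^2\log^5n\,\log\Gamma/N$, where $\F_\Gamma$ consists of the Gaussian densities with $\Sigma\succeq I_p/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Quadric sets form a Vapnik--Chervonenkis class of dimension at most $Cp^2$. For a class of dimension $v$, the relative deviation inequality \citep[Theorem~5.1]{bbl05} gives $\hQ(A)\le2Q(A)+C\{v\log(2N)+\log(4/\alpha)\}/N$ for all its sets, with probability at least $1-\alpha$. This proves (a). Part (b) follows from Lemma~\ref{lem:mom}. With $V_i=V(Y_i)$, it gives $\max_i\norm{V_i}\le M:=C(p+\log^2n)$. Write $V_A=\sum_{i\in A}V_i$. Part (c) is proved through four statements.
\begin{description}
\item[S1] With probability at least $1-Cn^{-2}$, for all $A\subseteq\{1,\dots,N\}$ of size $a\ge1$,
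\[
\norm{V_A}\le C\sqrt a\,\{M+\sqrt a\log^2(eN/a)\}.
\]
\item[S2] With probability at least $1-Cn^{-2}$, \eqref{eq:st2} holds.
\item[S3] For any data, $A\ne\emptyset$ and $f\in\F_\Gamma$, we have $\sum_{i\in A}Z_f(Y_i)\le C\log\Gamma\,\norm{V_A}^2/|A|$.
\item[S4] On the events of (a) and S1, \eqref{eq:st1} holds.
\end{description}

\noindent\textit{Proof of S1.}
We use the decoupling method of \citet{bourgain99}, see also \cite{alpt10}. For $1\le a\le N$ let $q=\lceil a/64\rceil$ and $t_a=128\log(eN/a)+192a^{-1}\log n$. For a set $J$ with $V_J\ne0$, let $u_J=V_J/\norm{V_J}$. It is independent of the $V_i$ with $i\notin J$. By Lemma~\ref{lem:mom}, the probability that $q$ such indices have $\ip{u_J}{V_i}>Ct_a^2$ is at most $(eN/q)^qe^{-qt_a}$. There are at most $(eN/a)^a$ sets with $|J|\le a$. The probability that this happens for one of them is at most $(eN/a)^{2a}e^{-at_a/64}=n^{-3}$. So with probability at least $1-n^{-2}$ it happens for no $a$ and no $|J|\le a$. Assume this and (b).

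Let $H_a$ be the maximum of $\norm{V_A}/\sqrt{|A|}$ over $1\le|A|\le a$. For $|A|=a$ and a uniformly random subset $I$ of $A$,
\[
\norm{V_A}^2=\sum_{i\in A}\norm{V_i}^2+4\E_I\ip{V_I}{V_{A\setminus I}} .
\]
Fix $I$ and let $J=A\setminus I$, with $V_J\ne0$. At most $a/64$ indices $i\in I$ have $\ip{u_J}{V_i}>Ct_a^2$, and the sum of their $V_i$ has norm at most $\sqrt aH_a/8$. Hence
\[
\ip{V_I}{V_J}\le\sqrt aH_a\,\bigl(Cat_a^2+\sqrt aH_a/8\bigr).
\]
Applying this to all sizes up to $a$ gives
\[
H_a^2\le M^2+CH_a\max_{a'\le a}\sqrt{a'}\,t_{a'}^2+\tfrac12H_a^2 .
\]
The maximum is at most $C\{\sqrt a\log^2(eN/a)+\log^2n\}$, and S1 follows.

\medskip\noindent\textit{Proof of S2.}
By symmetrization, the Khintchine--Kahane inequality and Lemma~\ref{lem:mom}, the $L^r$ norm of $\norm{\sum_iV_i}$ is at most $C\sqrt{rN}(p+r^2)$. Taking $r=2\log n$ shows that $\norm{\int V\,d\hQ}^2\le Cp^2\log^5n/N$ with probability at least $1-n^{-2}$. As $M\le C\sqrt N$, S1 gives $\norm{V_A}/N\le C\sqrt{|A|/N}$ for all $A$. Write $1-h=\int_0^1\ind\{1-h>u\}\,du$ and use the concavity of the square root. This yields $\norm{\int(1-h)V\,d\hQ}^2\le C(1-\int h\,d\hQ)$. The two bounds imply \eqref{eq:st2}.

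\medskip\noindent\textit{Proof of S3.}
Use the coordinates of \eqref{eq:ri}, in which $\alpha_i\le\Gamma$. Let $x_i$, $s_i$ and $\bar r_i$ be the averages over $A$ of the $i$th coordinate, of its square and of $r_i$. Put $E_i=(s_i-1)^2+x_i^2$. Then $\sum_iE_i\le\norm{V_A}^2/|A|^2$, so it suffices to show that $\bar r_i+b_i\le CE_i\log\Gamma$. If $E_i\le c$, then \eqref{eq:ri} and \eqref{eq:coef} give
\[
\bar r_i\le-D_i+C\sqrt{E_i}(\sqrt{D_i}+D_i)\le-\tfrac12D_i+CE_i\le-b_i+CE_i .
\]
If $E_i>c$, use $\bar r_i\le\frac12\{\log\alpha_i-\alpha_i(x_i-\nu_i)^2+s_i\}$ and $\nu_i^2\le2(x_i-\nu_i)^2+2x_i^2$. They give
\[
\bar r_i+b_i\le\tfrac14\log\frac{\alpha_i(1+\alpha_i)^2}4+\frac{s_i+x_i^2}2\le\tfrac34\log\Gamma+\frac{s_i+x_i^2}2\le CE_i\log\Gamma .
\]

\medskip\noindent\textit{Proof of S4.}
By Lemma~\ref{lem:tail}, $Q\{Z_f>t_*\}\le1/n$ for $t_*=C\log^2n$. The sets $\{Z_f>u\}$ are quadric sets. By (a), $A=\{i:Z_f(Y_i)>t_*\}$ has at most $Cp^2\log n$ elements. By S3 and S1, $\sum_{i\in A}Z_f(Y_i)\le Cp^2\log^5n\,\log\Gamma$. Using (a) once more,
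\[
\int(Z_f-t)_+d\hQ\le\int_t^{\max(t,t_*)}\hQ\{Z_f>u\}\,du+\frac1N\sum_{i\in A}Z_f(Y_i)\le Ce^{-c\sqrt t}+\eps .\qedhere
\]
\end{proof}

Return to an i.i.d.\ sample $X_1,\dots,X_n$ from $P$. Let $k(i)$ be the unobserved label of $X_i$. Let $n_k$ be the size and $\hQ_k$ the empirical distribution of the $k$th group, and $w_k=n_k/n$. Then $P_n=\sum_kw_k\hQ_k$.

\begin{lemma}\label{lem:floor}
Suppose that (a) and (b) of Lemma~\ref{lem:emp} hold for each standardized group, and that $n_k\ge CGp^2\log n$ for all $k$. Let $\theta$ have $G$ components, fulfill \eqref{eq:hath}, and satisfy
\[
\frac1n\sum_i\max_j\log\frac{f_j(X_i)}{\phi_{k(i)}(X_i)}\ge-n .
\]
Then $\Sigma_j\succeq S_k/(\gamma n)^C$ for all $j,k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the smallest number with $\Sigma_j\succeq S_k/\Gamma$ for all $j,k$, and assume $\Gamma\ge1$. There are $l$, $k$ and a vector $u$ with $u\T S_ku=1$ and $u\T\Sigma_lu=1/\Gamma$. By \eqref{eq:hath}, $u\T\Sigma_ju\le\gamma/\Gamma$ for all $j$. The slab $\{|u\T(x-\mu_j)|\le1/(16\kappa G)\}$ is a quadric set. Its $Q_k$-probability is at most $1/(8G)$ by Assumption~\ref{asm:reg}(b), so its $\hQ_k$-probability is at most $1/(2G)$. Hence some observation lies outside all $G$ slabs. For this observation,
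\[
(X_i-\mu_j)\T\Sigma_j^{-1}(X_i-\mu_j)\ge c\,\Gamma/(\gamma n^2)\quad\text{for all }j .
\]
For every observation, $\log(f_j/\phi_{k(i)})(X_i)$ is at most $\frac p2\log\Gamma+Cn$ minus half of this quadratic form. Therefore $-n\le\frac n2\log\Gamma+Cn-c\,\Gamma/(\gamma n^3)$, which implies $\Gamma\le(\gamma n)^C$.
\end{proof}

\begin{theorem}[Recovery from a finite sample]\label{thm:sample}
There are $c,C>0$, depending only on $\kappa$, such that the following holds. Let $K\ge2$, $n\ge3$, $\gamma\ge1$ and
\[
r_n:=\frac{K^2p^2\log^5n\,\log(\gamma n)}n\le c\,\xi_{\min}.
\]
With probability at least $1-C/n$, the following is true for all $0\le\zeta\le c\xi_{\min}$ and all $\theta$ that fulfill \eqref{eq:hath} and $\ell_n(\theta)\ge\ell_n(\theta^\circ)-\zeta$. Under condition \textup{(i)} or \textup{(ii)} of Theorem~\ref{thm:pop}, the components can be numbered so that \eqref{eq:risk} holds, \eqref{eq:par} holds with $\zeta+r_n$ in place of $\zeta$, and
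\[
\frac1n\#\{i:\cl(X_i,\theta)\ne k(i)\}\le2e^{-c\sqrt B}+\frac{CK^2p^2\log n}n .
\]
In particular, suppose that $\theta^\circ$ fulfills the constraint under which $\ell_n$ is maximized, which may be \eqref{eq:erc} or \eqref{eq:hath} in case \textup{(i)} and is \eqref{eq:erc} in case \textup{(ii)}. Then on this event the MLE exists and has these properties with $\zeta=0$.
\end{theorem}

\begin{proof}
The method of types gives $\Pr\{D(w\|\xi)>x\}\le(n+1)^Ke^{-nx}$ \citep[Theorem~11.2.1]{ct06}. So with probability at least $1-1/n$,
\begin{equation}\label{eq:types}
\sum_k(\sqrt{w_k}-\sqrt{\xi_k})^2\le D(w\|\xi)\le\frac{CK\log n}n .
\end{equation}
Then $\xi_k/2\le w_k\le2\xi_k$ for all $k$, and $T(w)\le4T(\xi)$. Conditionally on the labels, apply Lemma~\ref{lem:emp} to each group. The total failure probability is at most $1/n+CKn^{-2}\le C/n$.

Let $\theta$ be as stated. Since $\max_jf_j\ge\psi$, and the mixture density at $\theta^\circ$ is at least $\xi_k\phi_k$, the average in Lemma~\ref{lem:floor} is at least $\log\xi_{\min}-\zeta\ge-n$. So all $f_j$ belong to the set $\F$ of Gaussian densities with $\Sigma\succeq S_k/(\gamma n)^C$ for all $k$. By Lemma~\ref{lem:emp}(c), $P_n$ is of the form \eqref{eq:setup} with
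\[
\eps_k=Cp^2\log^5n\,\log(\gamma n)/n_k,\qquad K\bar\eps=Cr_n .
\]
Moreover $\ell_n(\theta^\circ)\ge L^0-D(w\|\xi)\ge L^0-Cr_n$. Lemmas~\ref{lem:main}--\ref{lem:class} now apply as in the proof of Theorem~\ref{thm:pop}. Together with \eqref{eq:types} they give \eqref{eq:risk}, \eqref{eq:par} and the existence of the MLE. For the observed sample, apply Lemma~\ref{lem:emp}(a) in group $k$ to the quadric sets $\{\pi_jf_j\ge\pi_kf_k\}$, $j\ne k$. Sum over $j$ using Lemma~\ref{lem:class}, and average over $k$ with the weights $w_k$.
\end{proof}

\begin{remark}[Choice of $\gamma$ and computing]
Under condition (i), the constraint need not be tuned to the clusters. Any $\gamma$ that admits $\theta^\circ$ will do, as long as $\log\gamma$ is small compared with $n\xi_{\min}/(K^2p^2\log^5n)$. With \eqref{eq:hath}, both the estimator and its guarantee are affine invariant. The theorem covers any output of the EM algorithm whose likelihood is within $c\xi_{\min}$ of the maximum. It does not assert that such an output is found, and poor local maxima exist even for Gaussian clusters \citep{jin16}.
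\end{remark}

\section{Unknown number of clusters}\label{sec:unknown}

The term $\xi_{\max}/\xi_{\min}$ arises because the likelihood rewards a better fit to a large cluster in proportion to its size, and charges too little for the extra component. Lemma~\ref{lem:tail} suggests the right charge. A part of relative size $x$ can gain about $\log^2(1/x)$ per observation, so the charge should be quadratic in $\log(1/x)$. Entropy penalties as in \cite{bcg00} are linear in it. For $\beta\ge1$ define
\[
g(u)=\beta(u+u^2),\qquad\omega(\pi)=\exp\{-g(\log(1/\pi))\},\qquad
L_\beta(\theta,P)=\int\log\sum_{j=1}^G\omega(\pi_j)f_j\,dP .
\]
The $\pi_j$ still add up to one. Let $\cl_\beta(x,\theta)$ be an index that maximizes $\omega(\pi_j)f_j(x)$. Let $\Theta(\pi_0)$ be the set of parameters with \emph{any} number $G$ of components and all $\pi_j\ge\pi_0>0$. For $K=1$, put $\Delta_*=B=\infty$.

\begin{theorem}[Recovery of the number of clusters]\label{thm:unknown}
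There is $\beta_0$, depending only on $\kappa$, such that for each $\beta\ge\beta_0$ the following holds with $c,C$ depending only on $\kappa$ and $\beta$. Let $K\ge1$, $\xi_{\min}\ge4\pi_0$ and $\Delta_*\ge C\log^2(1/\pi_0)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L_\beta(\cdot,P)$ has a maximizer in $\Theta(\pi_0)$. Every maximizer has exactly $K$ components, and these can be numbered so that $D(\phi_k\|f_k)\le1$ and $Q_k\{\cl_\beta(\cdot,\theta)\ne k\}\le e^{-c\sqrt B}$ for all $k$.
\item Let $\theta^\circ$ fulfill \eqref{eq:hath}, and let $n\ge3$ and $n\ge C\pi_0^{-4}p^2\log^5n\,\log(\gamma n)$. With probability at least $1-C/n$, the same conclusions hold for the maximization of $L_\beta(\cdot,P_n)$ over $\Theta(\pi_0)$ subject to \eqref{eq:hath}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda=\log(1/\pi_0)\ge1$ and $R=C\Lambda^2\le\Delta_*$. Note that $G\le1/\pi_0$ and $K\pi_0\le1/4$. Take $\tP=P$ in (a) and $\tP=P_n$ in (b). It suffices to consider feasible $\theta$ with $L_\beta(\theta,\tP)\ge L_\beta(\theta^\circ,\tP)$.

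In (b), work on the event given by \eqref{eq:types} and Lemma~\ref{lem:emp}. As $\sum_j\omega(\pi_j)\le1$, the average in Lemma~\ref{lem:floor} is at least $-g(\Lambda)\ge-n$, so that lemma applies. In both cases we are therefore in the setting \eqref{eq:setup}, with all $f_j\in\F$ and $w_{\min}\ge2\pi_0$. Increasing $C$ makes
\begin{equation}\label{eq:err}
\pi_0^{-1}\bigl(e^{-c\sqrt R}+\bar\eps\bigr)
\end{equation}
an arbitrarily small multiple of $\pi_0^2$. Define $\sigma,J_k,a_{kj},\eta_k,\eta$ and $z$ as in Lemma~\ref{lem:main}, now with $\tau_j$ proportional to $\omega(\pi_j)f_j$. We compare $\theta$ with a parameter $\theta'$ that has the components $\phi_1,\dots,\phi_K$.

Step (a): the competitor. Let $\Pi_k=\sum_{j\in J_k}\pi_j$, and give $\theta'$ the proportions
\[
\pi'_k=\pi_0+(1-\varsigma)(\Pi_k-\pi_0)_+,\qquad\varsigma=\frac{z\pi_0}{1-(K-z)\pi_0}\le\frac43z\pi_0\le\frac13 .
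\]
They add up to one, and $\theta'$ is feasible. For $J_k\ne\emptyset$ we have $\pi'_k\ge(1-\varsigma)\Pi_k$. Since $z\pi_0\le\eta$,
\begin{equation}\label{eq:shift}
g(\log(1/\pi'_k))\le g(\log(1/\Pi_k))+C\Lambda\eta .
\end{equation}
As in \eqref{eq:em}, $L_\beta(\theta,\tP)-L_\beta(\theta',\tP)\le\sum_{k,j}w_kH_{kj}$, where
\[
H_{kj}=\int\tau_j\log\frac{f_j}{\phi_k}\,d\tQ_k+a_{kj}\log\frac1{a_{kj}}+a_{kj}\bigl\{g(\log(1/\pi'_k))-g(\log(1/\pi_j))\bigr\}.
\]

Step (b): pairs with $j\notin J_k$. Use Lemma~\ref{lem:part}(a) with $t=R/16$, inequality \eqref{eq:ent} with $t=R/64$, and $g(\Lambda)\le R/64$. This gives $H_{kj}\le-a_{kj}R/32+Ce^{-c\sqrt R}+\eps_k$.

Step (c): pairs with $j\in J_k$. Let $x_j=\pi_j/\Pi_k$ and $t_j=\log(1/x_j)$. By \eqref{eq:shift} and the superadditivity of $g$, we have $H_{kj}\le H'_{kj}+Ca_{kj}\Lambda\eta$, where
\[
H'_{kj}=\int\tau_j\log\frac{f_j}{\phi_k}\,d\tQ_k+a_{kj}\log\frac1{a_{kj}}-\beta a_{kj}(t_j+t_j^2).
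\]
In the rest of this step, $C$ does not depend on $\beta$. Let $j^*$ have the largest $x_j$ in $J_k$. Put $y_k=1-x_{j^*}$ and $A_k=\sum_{j\in J_k\setminus\{j^*\}}a_{kj}$, so that $1-a_{kj^*}=\eta_k+A_k$. Let $D'_k=D(\phi_k\|f_{j^*})\,\ind\{\eta_k+A_k\le a_0\}$. Since $t_{j^*}\ge y_k$,
\[
\beta a_{kj^*}t_{j^*}\ge\tfrac\beta2a_{kj^*}y_k\ge\tfrac\beta2(y_k-\eta_k-A_k).
\]
Lemma~\ref{lem:part}(b) and $a\log(1/a)\le1-a$ then give
\[
H'_{kj^*}\le(C+\beta/2)(\eta_k+A_k)-\tfrac\beta2y_k-\tfrac12D'_k+C\eps_k .
\]
Every other $j\in J_k$ has $t_j\ge\log2$. Use Lemma~\ref{lem:part}(a) and \eqref{eq:ent}, both with $t=\beta t_j^2/2$. For large $\beta_0$,
\[
H'_{kj}\le-\beta a_{kj}t_j+C_0e^{-c_0t_j\sqrt{\beta/2}}+e^{-\beta t_j^2/2}+\eps_k
\le-\beta a_{kj}\log2+(C_0+1)x_j+\eps_k .
\]
These $x_j$ add up to $y_k$, and $\log2>1/2$. So for large $\beta_0$,
\[
\sum_{j\in J_k}H'_{kj}\le\beta\eta_k-y_k-\tfrac12D'_k+C|J_k|\eps_k .
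\]

Step (d): conclusion. Put $y_k=D'_k=0$ if $J_k=\emptyset$. Adding up, and using $R=C\Lambda^2$ to absorb the positive multiples of $\eta$,
\[
L_\beta(\theta,\tP)-L_\beta(\theta',\tP)\le-\frac{\eta R}{64}-\sum_kw_k\bigl(y_k+\tfrac12D'_k\bigr)+\frac C{\pi_0}\bigl(e^{-c\sqrt R}+\bar\eps\bigr).
\]
Suppose that the left side is nonnegative. By \eqref{eq:err}, $\eta$ and all $w_k(y_k+D'_k)$ are then at most a small multiple of $\pi_0^2$. Hence $\eta_k\le a_0$ for all $k$, and no $J_k$ is empty. If $|J_k|\ge2$, then $y_k\ge\pi_0$, which is impossible. So $\sigma$ is a bijection, $A_k=0$, and $D(\phi_k\|f_k)\le1$ after renumbering.

The feasible parameters with $K$ components and this last property form a compact set, which contains $\theta^\circ$ and every $\theta'$. Every other feasible parameter is strictly worse than a member of this set. So maximizers exist and belong to it. For $K\ge2$, apply Lemma~\ref{lem:class} with $q_k=\omega(\pi_k)$. Its hypothesis holds because $B\ge\Delta_*/2$, $\log K\le\Lambda$ and $\log(q_{\max}/q_{\min})\le2\beta\Lambda^2$.
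\end{proof}

\begin{remark}
For log-concave clusters, $\beta_0$ is universal. One fixed criterion therefore never splits a log-concave population, however skewed and in whatever dimension; this is the case $K=1$. With $\pi_0$ of the order of $\xi_{\min}$, a rare cluster needs a separation of order $\log^2(1/\xi_{\min})$. By Theorem~\ref{thm:sharp}(b), the ordinary likelihood can need order $1/\xi_{\min}$ for two clusters, even though it is told their number.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Whether Gaussian mixture clustering is justified for log-concave clusters is governed by their first two moments and their proportions. The dimension affects only the required sample size. There are two obstacles to recovery, each accounting for one term of the threshold. A large non-Gaussian cluster can attract the component that a small cluster needs, and many broad components can share out the tails of all clusters. Modified weights remove the first obstacle. For clusters with distant means, the ERC removes the second.

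Several questions remain. The constants in the proofs are large, so the results give orders of magnitude and no numerical recommendation for $\beta$. The dependence on $\gamma$ in condition (ii), and the logarithms and the powers of $K$ and $\pi_0$ in the sample sizes, are not claimed to be optimal. Heavy-tailed clusters and other elliptical components need a different version of Lemma~\ref{lem:tail}. Finally, it is open under which initializations the EM algorithm reaches the likelihood level that Theorem~\ref{thm:sample} requires.

\end{document}
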